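\documentclass[11pt, letterpaper]{amsart}
\usepackage[left=1in,right=1in,bottom=1in,top=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\gl}{\mathfrak{gl}}
\renewcommand{\sl}{\mathfrak{sl}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Spec}{\on{Spec}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\GL}{\on{GL}}
\newcommand{\SO}{\on{SO}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\ad}{\on{ad}}
\newcommand{\Ext}{\on{Ext}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
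\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{remark}[lem]{Remark}

\title{Singularities of $G$-Valued Galois Deformation Rings when $\ell \neq p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Booher and Patrikis showed that for $\ell\neq p$ the generic fiber of a $G$-valued local Galois deformation ring is regular on a dense open set. We study the remaining points, for an arbitrary and possibly disconnected reductive group. The singular locus is exactly where components meet, and it has pure codimension one. The normalization of a component has rational singularities if its monodromy satisfies $(\ad N)^4=0$, and the exponent $4$ is optimal. We also classify the groups for which the generic fiber is always seminormal, and those for which it is always Du Bois.
\end{abstract}

\maketitle

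\section{Introduction}

Congruences between automorphic forms with different behavior at a prime $\ell$ are governed by the irreducible components of a local Galois deformation ring. To produce such congruences it is often enough to understand a general point of each component. Finer questions, such as the freeness of patched modules, depend on how the components meet and how singular they are. This paper studies these matters on the generic fiber.

Fix distinct primes $\ell$ and $p$, a finite extension $K/\QQ_\ell$ with residue field of size $q$, and a finite extension $E/\QQ_p$ with integers $\O_E$, residue field $k$ and algebraic closure $F$. Let $G$ be a smooth $\O_E$-group scheme whose generic fiber is reductive, not necessarily connected, and put $\g=\Lie G_F$. Given a continuous $\rhobar\colon\Gamma_K\to G(k)$ with universal lifting ring $R^\square_{\rhobar}$, set
\[
\X=\Spec R^\square_{\rhobar}[\tfrac1p].
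\]
The main theorem of Booher and Patrikis \cite{bp} says that for each inertial type $\tau$, the part $\X^\tau$ of type $\tau$ is equidimensional of dimension $\dim G$ and is regular on a dense open set. As $\X^\tau$ is open and closed in $\X$ and our results are local, we state them for $\X$.

The scheme $\X$ carries a family $(r,N)$ of $G$-Weil--Deligne representations. Write $\Phi$ for the image under $r$ of a geometric Frobenius. Our first result identifies the regular locus.

\begin{thm}\label{thm:regular}
Let $\rho$ be a closed point of $\X$.
\begin{enumerate}
\item There is exactly one irreducible component $\Ccal$ through $\rho$ on which the generic rank of $\ad N$ equals its rank at $\rho$. It is regular at $\rho$, of dimension $\dim G$.
\item Near $\rho$, the scheme-theoretic intersection of $\Ccal$ with the union of the other components is the Cartier divisor on $\Ccal$ cut out by the non-zero function
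\[
L(1,\ad)^{-1}=\det\big(1-q^{-1}\Phi\mid \g^{I_K,\,\ad N=0}\big).
\]
\end{enumerate}
Consequently $\X$ is regular precisely at the points lying on a single component, and its singular locus is empty or of pure codimension one.
\end{thm}

Normalizing separates the components, and the best general statement one could then hope for is that the normalization has rational singularities. Our main result decides for which orders of nilpotence of the monodromy this is true. (Components carry the reduced structure. We define rational and Du Bois singularities through completed local rings; see \S\ref{sec:def}.)

\begin{thm}\label{thm:rational}
\leavevmode
\begin{enumerate}
\item For any $G$ and $\rhobar$, if $(\ad N)^4=0$ on an irreducible component of $\X$, then the normalization of that component has rational singularities. In particular it is Cohen--Macaulay.
\item The exponent is optimal. For any $K$, any $p\neq\ell$ and $G=\GL_n$ with $n\geq144$, there is an unramified $\rhobar$ and a component of $\X$ with $(\ad N)^5=0$ whose normalization is not Du Bois, and so does not have rational singularities. Without the condition on $N$, such components exist for all $n\geq56$.
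\end{enumerate}
\end{thm}

We next return to $\X$ itself. For a closed point $\rho$, let $r^{\rm ss}$ be the Frobenius semisimplification of $r$ at $\rho$. The \emph{Vogan variety} \cite{vogan}
\[
V_\rho=\{v\in\g:\Ad r^{\rm ss}(w)v=\|w\|v\text{ for all }w\in W_K\}
\]
is a representation of $Z_G(r^{\rm ss})^\circ$. It is \emph{spherical} if a Borel subgroup has a dense orbit in it. Call $\rho$ \emph{semisimple} if $r=r^{\rm ss}$ and $N=0$ at $\rho$.

\begin{thm}\label{thm:dubois}
If $V_\rho$ is spherical, then $\X$ is Du Bois at $\rho$ and its normalization has rational singularities above $\rho$. Conversely, if $\rho$ is semisimple and $\X$ is Du Bois at $\rho$, then $V_\rho$ is spherical.
\end{thm}

Since $\X$ is locally a complete intersection, it is seminormal exactly when its singularities in codimension one are ordinary nodes. So the first part of the next theorem says for which groups the result of \cite{bp} extends to codimension one in the strongest form that Theorem \ref{thm:regular} allows.

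\begin{thm}\label{thm:types}
\leavevmode
\begin{enumerate}
\item Suppose each simple ideal of $\g$ has type $A_n$, $B_2$ or $B_3$, and that on each one of type $A_n$ with $n\geq5$ its normalizer in $G(F)$ acts by inner automorphisms. Then $\X$ is seminormal.
\item Suppose each simple ideal of $\g$ has type $A_1,A_2,A_3,A_4$ or $B_2$. Then $\X$ is Du Bois and its normalization has rational singularities.
\item Both lists are complete, for every $K$ and $p$. If the hypothesis of \textup{(1)} (resp.\ \textup{(2)}) fails, then after enlarging $E$ there are a smooth model of $G_E$ and an unramified $\rhobar$ for which $\X$ is not seminormal (resp.\ not Du Bois). When $G$ has connected reductive fibers, the model can be taken to be $G$.
\end{enumerate}
\end{thm}

We turn to earlier work. Generic regularity was obtained independently by Bellovin and Gee \cite{bg}, who also characterized the regular points by the vanishing of an $H^2$. For groups that are reductive over $\O_E$, the work of Dat--Helm--Kurinczuk--Moss, Zhu and Fargues--Scholze \cite{dhkm,zhu,fs} shows that the integral moduli spaces of parameters are flat, reduced, local complete intersections. Finer results have concerned particular groups or components. Shotton \cite{shotton} computed the rings for $\GL_2$. Funck \cite{funck}, extending results of Bellovin \cite{bellovin}, determined the nilpotent orbits for which the corresponding union of unipotent components is smooth. Funck and Shotton \cite{funck-shotton} showed that the Steinberg component for $\GL_3$ is Cohen--Macaulay when $p>3$ and $q\equiv1\bmod p$, and found a rational resolution of its special fiber. Sempliner and Yang \cite{sy} proved a Cohen--Macaulay theorem for the unipotent locus in the special fiber when $q\equiv 1\bmod p$ and $p$ is large.

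Theorem \ref{thm:regular} is the result closest to this literature. Part (1) is a characteristic zero analogue of the minimally ramified condition \cite{cht,booher}, and the link between $L(1,\ad)$ and the open orbit in $V_\rho$ appears in \cite{cdfz}. To our knowledge, Theorems \ref{thm:rational}--\ref{thm:types} are new.

\begin{remark}
Two questions are left open. We do not decide whether the normalization of $\X$ is Cohen--Macaulay for every $G$; Theorem \ref{thm:rational}(2) shows only that this cannot be proved through rational singularities. We also do not find the least $n$ for which rationality fails for $\GL_n$. By Theorems \ref{thm:rational} and \ref{thm:types} it lies between $6$ and $56$.
\end{remark}

The proofs begin in \S\ref{sec:gwd} by replacing $\X$ with the scheme of pairs $(x,v)$, where $v$ lies in a Vogan variety and $x$ lies in the Lie algebra of its stabilizer. Local descriptions of this kind are known; compare \cite{bchn,bmk}. Each orbit contributes one component, and a single determinant controls the singularities in codimension one, which we examine in \S\ref{sec:codim1}. In \S\ref{sec:res} we resolve each component by a bundle of stabilizer Lie algebras, a construction studied for log homogeneous varieties by Brion \cite{brion09}. For a spherical orbit the natural volume form on this bundle has simple poles, and we perturb its polar divisor so that Kawamata--Viehweg vanishing applies. For other orbits, moduli of arcs force poles of higher order. In the case of $\GL_n$ an arc is a chain of lattices. The number of moduli of such chains grows quadratically with the rank, while the order of vanishing of a determinant grows linearly, and this produces the counterexamples. The theorems are assembled in \S\ref{sec:def}.

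\section{Weil--Deligne Representations and Graded Lie Algebras}\label{sec:gwd}

Until \S\ref{sec:def} we work over $F$. This field is isomorphic to $\mathbf C$, so we may use results about complex varieties.

\begin{defn}
A \emph{graded Lie algebra} is the Lie algebra $\h$ of a connected reductive group $H$, with a $\ZZ$-grading $\h=\bigoplus\h_i$ whose degree zero part contains the center. We write $H_0$ for the connected subgroup with Lie algebra $\h_0$, and put $V=\h_1$. The \emph{local model} of $\h$ is the scheme
\[
M=\{(x,v)\in\h_0\times V:[x,v]=0\}.
\]
\end{defn}

There is a $\theta\in\h_0$ with $\ad\theta=i$ on $\h_i$. The elements of $V$ are nilpotent and form finitely many $H_0$-orbits. Each $v\in V$ belongs to an $\sl_2$-triple $(v,h,v^-)$ with $h\in\h_0$ and $v^-\in\h_{-1}$, where we allow the zero triple \cite{vinberg}. Note that $M$ is the product of the center of $\h$ with the local models of the simple ideals of $\h$.

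Put $\z_v=\{x\in\h_0:[x,v]=0\}$. For an orbit $O\subset V$, let $M_O^\circ$ be the preimage of $O$ in $M$, and let $M_O$ be its closure. Then $M_O^\circ$ is a vector bundle over $O$ with fibers $\z_v$, so it is smooth and irreducible of dimension $\dim\h_0$. On it we have the $H_0$-invariant function
\[
\delta_O(x,v)=\det\big(\ad x\mid V/[\h_0,v]\big).
\]
We call $\delta_O$ \emph{squarefree} if it is so as a polynomial on $\z_v$.

\begin{prop}\label{prop:model}
\leavevmode
\begin{enumerate}
\item $M$ is a reduced complete intersection of dimension $\dim\h_0$, with irreducible components $M_O$.
\item $\delta_O\neq0$, and its zero scheme is the intersection of $M_O^\circ$ with the union of the other components.
\item $M$ is seminormal if and only if every $\delta_O$ is squarefree. In that case $M$ has only ordinary nodes in codimension one.
\end{enumerate}
\end{prop}

\begin{proof}
The scheme $M$ is defined by $\dim V$ equations and is the finite disjoint union of the $M_O^\circ$. This gives (1) except for reducedness.

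Fix $v\in O$. The element $2\theta-h$ lies in $\z_v$. The space $V/[\h_0,v]$ is spanned by lowest weight vectors for the triple, so the eigenvalues of $2\theta-h$ on it are integers $\geq2$. Hence $\delta_O\neq0$.

Choose complements $V=[\h_0,v]\oplus V'$ and $\h_0=\z_v\oplus\z'$. The action map $H_0\times(v+V')\to V$ is smooth at $(1,v)$. So along the fiber over $v$, the scheme $M$ is smoothly equivalent to
\[
\{(y,y',n)\in\z_v\times\z'\times V':[y',v]+[y,n]+[y',n]=0\},
\]
with $M_O$ corresponding to $n=0$. For $n$ near $0$, the component of the equation in $[\h_0,v]$ can be solved uniquely for $y'$, and the solution vanishes at $n=0$. What remains is a system
\begin{equation}\label{eq:slice}
A(y,n)\,n=0
\end{equation}
near $\z_v\times\{0\}$ in $\z_v\times V'$. Here $A$ is a square matrix, and $A(y,0)$ is the action of $y$ on $V/[\h_0,v]$. Where $\delta_O\neq0$ the system says $n=0$. Thus $M$ is generically smooth, and being Cohen--Macaulay it is reduced.

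The entries of $An$ and the entries of $n$ are regular sequences of the same length. Therefore $(An):(n)=(An,\det A)$ by \cite[Corollary 2.3.10]{bh}. As $M$ is reduced, this colon ideal defines the union of the other components. Setting $n=0$ gives (2).

If $\delta_O$ vanishes to order one at a point, then $A$ has corank one there. Row and column operations over the local ring bring \eqref{eq:slice} to the form $n_1=\dots=n_{c-1}=an_c=0$, where $a|_{n=0}$ is a unit times $\delta_O$. This is an ordinary node. So if every $\delta_O$ is squarefree, then $M$ is seminormal in codimension one. It is $S_2$, so it is seminormal \cite[\S2]{gt}.

Conversely, suppose $I$ and $I'$ are radical ideals of a seminormal ring $R$ with $I\cap I'=0$. The extension
\[
R=R/I\times_{R/(I+I')}R/I'\subset R/I\times_{R/\sqrt{I+I'}}R/I'
\]
is finite and induces bijections on primes and on residue fields. So it is an equality, and $I+I'$ is radical. By (2), seminormality of $M$ therefore forces each $\delta_O$ to be squarefree.
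\end{proof}

Now fix a geometric Frobenius $\phi\in W_K$, so that $\|\phi\|=q^{-1}$. A \emph{$G$-Weil--Deligne representation} over an $F$-algebra $B$ is a homomorphism $r\colon W_K\to G(B)$, trivial on an open subgroup of $I_K$, together with $N\in\g\otimes B$ satisfying $\Ad r(w)N=\|w\|N$.

Let $(r,N)$ be one over $F$, put $\tau=r|_{I_K}$, and let $\Phi=r(\phi)=su$ be the Jordan decomposition. A power of $\Phi$ centralizes $\tau$, so $u$ does too. Hence $\tau$ and $\phi\mapsto s$ define a homomorphism $r^{\rm ss}$. Set
\begin{equation}\label{eq:h}
\h_i=\{v\in\g:\Ad r^{\rm ss}(w)v=\|w\|^iv\text{ for all }w\},\qquad\h=\bigoplus_i\h_i.
\end{equation}
The Zariski closure of the image of $(r^{\rm ss},\|\cdot\|)$ in $G_F\times\Gm$ has a torus as its identity component. If $\Gamma\subset G_F$ is the kernel of its projection onto $\Gm$, then $\Gamma$ is reductive and $\h=\g^\Gamma$. So $\h$ is the Lie algebra of the reductive group $Z_G(\Gamma)^\circ$. Its homogeneous elements of non-zero degree are nilpotent, so $\h$ is a graded Lie algebra in our sense, with $H_0=Z_G(r^{\rm ss})^\circ$. The pair $(\log u,N)$ is a point of its local model $M$.

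\begin{prop}\label{prop:local}
The functor of lifts of $(r,N)$ to artin local $F$-algebras is pro-represented by
\[
\widehat{\O}_{M,(\log u,N)}[[t_1,\dots,t_c]],\qquad c=\dim G-\dim H_0.
\]
The universal lift is conjugate to the one with inertial part $\tau$, Frobenius $s\exp(x)$ and monodromy $v$, where $(x,v)$ is the universal point of $M$.
\end{prop}

\begin{proof}
Call a lift to $B$ \emph{normalized} if its inertial part is $\tau$ and its Frobenius is $sy$ with $y\in H_0(B)$. Since $H^1(\tau(I_K),\g)=0$, any lift is $\widehat G(B)$-conjugate to one with inertial part $\tau$. Its Frobenius then lies in $sZ_G(\tau)(B)$. The map
\[
Z_G(\tau)\times H_0\to sZ_G(\tau),\qquad(g,y)\mapsto gsyg^{-1}
\]
is smooth at $(1,u)$, because $\h_0$ is the generalized $1$-eigenspace of $\Ad\Phi$ on $\g^\tau$. So every lift is conjugate to a normalized one.

We claim that if $g\in\widehat G(B)$ carries one normalized lift to another, then $g\in\widehat H_0(B)$. By induction on the length of $B$ and smoothness of $H_0$, we may assume $g=\exp\xi$ with $\xi\in\g\otimes I$ and $I\mathfrak m_B=0$. Then $\xi$ is $\tau$-invariant and $(\Ad\Phi^{-1}-1)\xi\in\h_0\otimes I$, so $\xi\in\h_0\otimes I$. This proves the claim. Choosing a section of $\widehat G\to\widehat G/\widehat H_0$ now identifies the functor of lifts with the product of $\widehat G/\widehat H_0$ and the functor of normalized lifts.

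For a normalized lift, $\Ad(sy)-q^{-1}$ preserves each eigenspace of $\Ad s$ on $\g^\tau\otimes B$, and is invertible on all of them except $V\otimes B$. So the condition on the monodromy $v$ is that $v\in V\otimes B$ and $\Ad(y)v=v$. The exponential identifies the formal neighborhoods of the nilpotent element $\log u\in\h_0$ and of $u\in H_0$. If $y=\exp x$, then $\Ad y-1$ is an invertible operator times $\ad x$. Thus $\Ad(y)v=v$ is equivalent to $[x,v]=0$.
\end{proof}

\section{Local Models in Codimension One}\label{sec:codim1}

In this section $\h$ is simple. Up to conjugacy, a grading is given by assigning a non-negative degree to each simple root. Then $V$ is a sum of irreducible $H_0$-modules, one for each simple root of degree one, and the center of $H_0$ scales these independently.

Since $\delta_O$ is homogeneous, it is squarefree as soon as its restriction to some subspace of $\z_v$ is non-zero and squarefree. It is therefore enough to find a torus fixing $v$ whose weights on $V/[\h_0,v]$, listed with multiplicity, are non-zero and pairwise non-proportional.

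\begin{lem}\label{lem:typeA}
If $\h$ has type $A$, then every $\delta_O$ is squarefree.
\end{lem}

\begin{proof}
We may replace $\h$ by $\gl_n$, graded by a decomposition $F^n=\bigoplus W_a$. A point $v\in V=\bigoplus\on{Hom}(W_{a-1},W_a)$ is a representation of a linearly oriented quiver of type $A$. It is a sum of interval modules $\sigma_1,\dots,\sigma_m$, and
\[
V/[\h_0,v]=\bigoplus_{i,j}\Ext^1(\sigma_i,\sigma_j).
\]
The element of $\z_v$ acting by the scalar $z_i$ on $\sigma_i$ acts on the $(i,j)$ summand by $z_j-z_i$. Any two interval modules satisfy $\dim\Ext^1(\sigma,\sigma')+\dim\Ext^1(\sigma',\sigma)\leq1$. So the weights are non-zero and pairwise non-proportional.
\end{proof}

\begin{lem}\label{lem:small}
If $\h$ has type $A_n$ with $n\leq4$ or type $B_2$, then $V$ is spherical. If $\h$ has type $B_3$, then either $V$ is spherical or every $\delta_O$ is squarefree. In type $B_3$, and in type $A_n$ with $n\geq5$, there is a grading for which $V$ is not spherical.
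\end{lem}

\begin{proof}
Consider types $A_n$ with $n\le 4$, $B_2$ and $B_3$. Group together the summands of $V$ on which a common simple factor of $H_0$ acts non-trivially. Reading off the Dynkin diagram, $V$ together with the image of $H_0$ is a product of modules from the following list:
\begin{itemize}
\item $F^a\otimes F^b$ under $\GL_a\times\GL_b$;
\item $F^a$ under $\Gm\times\SO_a$, for $a=3,5$;
\item $F^a\oplus(F^a)^*$ under $\Gm\times\GL_a$, for $a=2,3$;
\item $F^2\oplus(F^2\otimes F^2)$ under $\Gm\times\GL_2\times\GL_2$;
\item $F^2\otimes F^3$ under $\GL_2\times\SO_3$, which occurs only for $B_3$ with degrees $(0,1,0)$.
\end{itemize}
The first is spherical by Gaussian elimination. In the next three, the generic stabilizer has a dense orbit on the flag variety, so they are spherical too. Indeed, modulo centers it contains the symmetric subgroup $\SO_{a-1}$, the symmetric subgroup $\GL_1\times\GL_{a-1}$, and a Borel subgroup of the diagonal $\GL_2$, respectively.

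In the last case the weights of $V$ are $z_i$ and $z_i\pm y$ for $i=1,2$. The tensors of rank two form orbits of codimension $0$ and $1$, for which $\delta_O$ has degree at most one. There are three other orbits.
\begin{itemize}
\item For $v=0$, the six weights are pairwise non-proportional.
\item For $v$ of weight $z_1$, the normal weights on the subtorus $z_1=0$ are $z_2\pm y$.
\item For $v$ of weight $z_1+y$, the normal weights on the subtorus $z_1+y=0$ are $-2y$, $z_2$, $z_2-y$.
\end{itemize}
So every $\delta_O$ is squarefree. Here $\dim V=6$ and a Borel subgroup of $H_0$ has dimension $5$, so $V$ is not spherical. Finally, for $A_n$ with $n\geq5$ take degrees $(1,0,1,0,1,1,\dots,1)$. Then $\dim V=n+3$, while a Borel subgroup of $H_0$ has dimension $n+2$.
\end{proof}

\begin{lem}\label{lem:bad}
If $\h$ has type $C_n$ with $n\geq3$, type $D_n$ with $n\geq4$, or exceptional type, then it has a grading for which $M$ is not seminormal.
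\end{lem}

\begin{proof}
In each of these types there is a simple root $\beta$ with $\sum_{\alpha\neq\beta}\langle\alpha,\beta^\vee\rangle=-3$, the sum being over simple roots. It is the branch node in types $D$ and $E$, and otherwise the short root adjacent to a long one. Give $\beta$ degree zero and the other simple roots degree one. If $\h$ has rank $n$, then $\dim\h_0=n+2$ and
\[
\dim V=\sum_{\alpha\neq\beta}(1-\langle\alpha,\beta^\vee\rangle)=n+2.
\]
Let $O$ be the orbit of the sum of root vectors $v=\sum_{\alpha\neq\beta}e_\alpha$. Then $\z_v$ is spanned by $e_{-\beta}$ and the line $\bigcap_{\alpha\neq\beta}\ker\alpha$, so $O$ has codimension two. As $\z_v$ is solvable, $\delta_O$ is a product of two linear forms. Both vanish on the nilpotent element $e_{-\beta}$, so they are proportional. Now apply Proposition \ref{prop:model}(3).
\end{proof}

\begin{remark}
For $G_2$ this grading has $\h_0=\gl_2$ and $V=\on{Sym}^3F^2$. Away from $v=0$, the model is a $\Gm$-bundle over the scheme of pairs consisting of $x\in\sl_2$ and an eigenline of $x$ in $V$. For $x\neq0$ that scheme has equation $(y^2+\det x)(y^2+9\det x)=0$, where $y$ is the eigenvalue. The singularity in codimension one is thus a tacnode.
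\end{remark}

\section{Resolutions of the Components}\label{sec:res}

Let $\h$ again be any graded Lie algebra. Write $M_O^\nu$ for the normalization of $M_O$. The dualizing sheaf of the complete intersection $M$ is generated by the Poincar\'e residue $\Omega$ of a constant volume form on $\h_0\times V$.

\begin{defn}
A \emph{good model} of an orbit $O$ is a smooth $H_0$-variety $Y$ with a proper equivariant birational map $Y\to\overline O$, such that $D=Y\setminus O$ is a simple normal crossings divisor and the spaces $\z_v$ for $v\in O$ extend to a subbundle $\Rcal\subset\h_0\otimes\O_Y$.
\end{defn}

Every proper equivariant birational model of $\overline O$ is dominated by a good one: take the closure of the graph of $v\mapsto\z_v$ and resolve equivariantly. On a good model, the action gives a map
\[
\alpha\colon(\h_0\otimes\O_Y)/\Rcal\to T_Y(-\log D)
\]
of vector bundles, which is an isomorphism over $O$. Let $J$ be the divisor of $\det\alpha$. It is effective and supported on $D$.

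Let $\pi\colon Z\to Y$ be the total space of $\Rcal$. The natural map $f\colon Z\to M_O$ is proper and is an isomorphism over $M_O^\circ$, so it is a resolution of singularities. Trivializing $\det\h_0$, we get
\begin{equation}\label{eq:canonical}
\omega_Z=\pi^*(\omega_Y\otimes\det\Rcal^*)\simeq\pi^*\big(\omega_Y\otimes\det((\h_0\otimes\O_Y)/\Rcal)\big)\simeq\pi^*\O_Y(-D-J).
\end{equation}
Suppose $O$ is open in $V$. Then over $O$ the equations of $M$ are the entries of the surjection $\h_0\otimes\O_O\to V\otimes\O_O=T_O$. Hence, up to a scalar, their residue $\Omega$ corresponds to the section $1$ in \eqref{eq:canonical}. That is,
\begin{equation}\label{eq:poles}
\on{div}(f^*\Omega)=-\pi^*(D+J)\qquad\text{when $O$ is open.}
\end{equation}

We will use the fact that a spherical variety has only finitely many Borel orbits \cite{brion86}. In particular, all orbits in a spherical module are spherical.

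\begin{prop}\label{prop:rational}
If $O$ is a spherical $H_0$-variety, then $M_O^\nu$ has rational singularities.
\end{prop}

\begin{proof}
\textbf{Step 1}: We choose a good model. Fix $v\in O$ and a triple $(v,h,v^-)$, and indicate eigenvalues of $\ad h$ in parentheses. Let $P\subset H_0$ be the parabolic subgroup with Lie algebra $\h_0({\geq}0)$, and $L$ its Levi subgroup with Lie algebra $\h_0(0)$. By Jacobson--Morozov theory, the stabilizer of $v$ in $H_0$ lies in $P$.

The map $\ad v\colon\h_0(j)\to V(j+2)$ is onto for $j\geq0$. Since orbits of unipotent groups on affine varieties are closed, it follows that $Lv$ is open in $V(2)$ and $Pv=Lv+V({\geq}3)$. The stabilizer of $v$ in $L$ is the centralizer of the triple, which is reductive. So $Lv$ is affine, and its complement in $V(2)$ is a (possibly empty) hypersurface. Therefore $O$ is the complement of a divisor in the vector bundle
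\[
Y_1=H_0\times^PV({\geq}2)\subset V\times H_0/P.
\]

Any projective embedding of a spherical homogeneous space is dominated by a smooth projective toroidal one \cite[\S6.2]{bk}. On the latter the boundary is a simple normal crossings divisor, and the logarithmic tangent bundle is generated by the Lie algebra of the group \cite[\S2]{bb}. Take such an embedding $\overline Y$ dominating the closure of $Y_1$ in $\PP(V\oplus F)\times H_0/P$, and let $Y\subset\overline Y$ be the preimage of $Y_1$. Then $Y$ is a good model with $J=0$, the map $f$ is projective, and $\Rcal$ extends to $\overline Y$ as the kernel of the map to the logarithmic tangent bundle.

The divisor $Y_1\setminus O$ pulls back to an effective divisor $D'$ on $Y$ whose support is all of $D$. As $Y_1$ is a vector bundle over $H_0/P$, the line bundle $\O_Y(D')$ is the pullback of a line bundle $\mathcal L$ on $H_0/P$.

\textbf{Step 2}: Every fiber of $\Rcal$ contains a regular element of $\h_0$. The set of $y\in\overline Y$ where this holds is open and $H_0$-stable, so it suffices to treat $y$ in a closed orbit. The stabilizer of $y$ is then parabolic, say with Lie algebra $\mathfrak q$. The fiber $\Rcal_y$ is the common kernel of the characters by which $\mathfrak q$ acts on the normal lines to the boundary components through $y$. So $\Rcal_y$ contains $[\mathfrak q,\mathfrak q]$, which contains a regular nilpotent element.

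\textbf{Step 3}: We move $\pi^*D'$ in its linear system. Let
\[
\widetilde\h_0=\{(x,gP)\in\h_0\times H_0/P:x\in\Ad(g)\Lie P\}.
\]
The map $Z\to H_0/P$ factors through $\widetilde\h_0$. The projection from $\widetilde\h_0$ to the affine space $\h_0$ is proper, and it is finite over the regular locus. Hence \emph{every} line bundle on $\widetilde\h_0$ is generated by its global sections over the regular locus. Apply this to the pullback of $\mathcal L$. By Step 2, each stratum of $\pi^*D$ contains a point with $x$ regular. A general section therefore defines an effective divisor $B\sim\pi^*D'$ on $Z$ which contains no stratum of $\pi^*D$.

For small rational $\epsilon>0$, the pair $(Z,\pi^*D+\epsilon B)$ is log canonical and has the same log canonical places as $(Z,\pi^*D)$. Their centers lie in the support of $\pi^*D'$. So
\[
\Theta=\pi^*D-\epsilon\pi^*D'+\epsilon B
\]
is effective and $(Z,\Theta)$ is klt. By \eqref{eq:canonical}, $K_Z+\Theta\sim_\QQ0$. As $f$ is birational, $-(K_Z+\Theta)$ is $f$-nef and $f$-big. The relative Kawamata--Viehweg theorem gives $R^if_*\O_Z=0$ for $i>0$, which is the assertion.
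\end{proof}

\begin{lem}\label{lem:height}
If $v\in V$ satisfies $(\ad v)^4=0$ on $\h$, then $H_0v$ is spherical.
\end{lem}

\begin{proof}
By a theorem of Panyushev \cite{panyushev}, the hypothesis is equivalent to the nilpotent orbit $Hv$ being spherical. Let $B_0\subset H_0$ be a Borel subgroup, and $B\subset H$ the Borel subgroup with Lie algebra $\Lie B_0\oplus\h_{>0}$. For $w\in V$ we have $[\Lie B,w]\cap V=[\Lie B_0,w]$, so $B_0w$ is open in $Bw\cap V$. Thus each of the finitely many $B$-orbits in $Hv$ meets $V$ in finitely many $B_0$-orbits.
\end{proof}

Recall that a variety $W$ is \emph{Du Bois} if $\O_W\to\underline\Omega^0_W$ is a quasi-isomorphism. Rational singularities are Du Bois, and Du Bois singularities are seminormal \cite[Chapter 6]{kollar}. Our negative results use the following standard property; compare \cite{kss}.

\begin{lem}\label{lem:logpoles}
Let $W$ be reduced, equidimensional and Du Bois. Then a section of $\omega_W$ has at most a simple pole along every prime divisor on every resolution of $W$.
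\end{lem}

\begin{proof}
After further blowing up, the resolution $g\colon W'\to W$ is an isomorphism outside a nowhere dense closed set $\Sigma\subset W$ whose reduced preimage $\Sigma'$ is a simple normal crossings divisor. There is a map $Rg_*\O_{W'}(-\Sigma')\simeq\underline\Omega^0_{W,\Sigma}\to\underline\Omega^0_W\simeq\O_W$ which is the identity off $\Sigma$. Grothendieck duality turns it into a map $\omega_W\to g_*\omega_{W'}(\Sigma')$ which is the identity off $\Sigma$.
\end{proof}

\begin{prop}\label{prop:dubois}
$M$ is Du Bois if and only if $V$ is spherical.
\end{prop}

\begin{proof}
Suppose $V$ is spherical. For a spherical homogeneous space $O$, the group $H_0(F[[t]])$ has countably many orbits on $O(F((t)))$ \cite{lv}, \cite[\S3]{gn}. Hence, writing $F_m=F[t]/t^{m+1}$, the jet group $H_0(F_m)$ has countably many orbits on $V\otimes F_m$. The fiber of the jet scheme $M(F_m)$ over a point of $V\otimes F_m$ is the Lie algebra of its stabilizer. So the preimage of each orbit has dimension $(m+1)\dim\h_0$. Since $F$ is uncountable,
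\[
\dim M(F_m)=(m+1)\dim\h_0\qquad\text{for all }m.
\]
By Musta\c t\u a's theorem \cite{mustata}, if $M$ is a closed subscheme of a smooth variety $A$, the pair $(A,cM)$ is log canonical exactly when $\dim M(F_m)\leq(m+1)(\dim A-c)$ for all $m$. So $(\h_0\times V,cM)$ is log canonical for $c=\dim V$. Each component of $M$ is generically smooth of codimension $c$, so it is a log canonical center. A union of log canonical centers is Du Bois \cite[Theorem 1.4]{kk}; see also \cite{schwede}.

Now suppose $V$ is not spherical, and let $O$ be the open orbit. The scalars act on $V$ through a central torus of $H_0$, so $O/\Gm$ is not spherical either. By Akhiezer's theorem \cite{akhiezer}, a non-spherical homogeneous space has an equivariant completion $Y'$ with infinitely many orbits. Then $Y'$ contains an irreducible stable closed subvariety $S$ with no dense orbit.

Let $Y''$ be the normalized closure of $O/\Gm$ in $\on{Bl}_SY'\times\PP(V)$. Some stable prime divisor of $Y''$ dominates $S$. The total space of the tautological line bundle on $Y''$ is normal, and it is proper and birational over $V$. On a good model dominating it, some component $D_1$ of $D$ dominates $S$, and so has no dense orbit. The map $\alpha$ cannot be surjective at a general point of $D_1$, so $J\geq D_1$. By \eqref{eq:poles}, $\Omega$ has a pole of order at least two along $\pi^{-1}(D_1)$. Lemma \ref{lem:logpoles} shows that $M$ is not Du Bois.
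\end{proof}

To show that a \emph{normalization} is not Du Bois we need a much larger lower bound for $J$. Let $\h=\gl_{md}$, graded by $F^{md}=W_0\oplus\dots\oplus W_{m-1}$ with each $W_a=F^d$. A point of $V$ is a tuple of matrices $v_a\colon W_{a-1}\to W_a$ for $1\leq a\leq m-1$. The open orbit $O$ consists of the tuples of invertible matrices.

\begin{prop}\label{prop:counter}
Suppose $d=be$ with
\begin{equation}\label{eq:ineq}
m\binom b2e^2-d^2+1>(m-1)(b-1)d.
\end{equation}
Then $M_O^\nu$ is not Du Bois. This applies to $(m,d)=(7,8)$ and to $(m,d)=(3,48)$.
\end{prop}

\begin{proof}
For $(m,b,e)=(7,2,4)$ the inequality reads $49>48$, and for $(3,4,12)$ it reads $289>288$.

Let $\Delta=\prod_a\det v_a$. By Lemma \ref{lem:typeA} and Proposition \ref{prop:model}, $M$ has only nodes in codimension one. So $\Omega$ has at most a simple pole along each prime divisor of $M_O^\nu$. It is regular on $M_O^\circ$, and $\Delta$ vanishes on the complement. Hence $\Delta\Omega$ is a section of the dualizing sheaf of $M_O^\nu$.

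Suppose $M_O^\nu$ is Du Bois, and let $Y$ be a good model of $O$. Lemma \ref{lem:logpoles} and \eqref{eq:poles} give
\begin{equation}\label{eq:JDelta}
J\leq\on{div}(\Delta)\quad\text{on }Y.
\end{equation}
We will contradict this along an arc.

Let $\kappa$ be the function field of $\GL_d^m$, with generic point $(g_0,\dots,g_{m-1})$. Let $T$ be the block diagonal matrix $\on{diag}(1,t,\dots,t^{b-1})$ with scalar blocks of size $e$. Put
\[
\varphi_a=g_aT,\qquad v_a=t^{b-1}\varphi_a^{-1}\varphi_{a-1}.
\]
The matrix $v_a$ has entries in $\kappa[[t]]$, and its determinant has order $(b-1)d$. By properness, $(v_a)$ lifts to an arc $\gamma\colon\Spec\kappa[[t]]\to Y$. Consider the cokernel
\[
Q=\on{coker}\big(\h_0\otimes\kappa[[t]]\to\gamma^*T_Y(-\log D)\big).
\]
Its dimension over $\kappa$ is the order of $\gamma^*J$. So \eqref{eq:JDelta} gives $\dim_\kappa Q\leq(m-1)(b-1)d$.

An $F$-derivation $\partial$ of $\kappa$ acts on $\kappa[[t]]$ coefficient by coefficient, and so defines an element of $\gamma^*T_Y$. This element is logarithmic, because $\partial w/w\in\kappa[[t]]$ for every non-zero $w\in\kappa[[t]]$. We obtain a $\kappa$-linear map
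\[
\gl_d(\kappa)^m\simeq\on{Der}_F(\kappa)\to Q,
\]
where $\partial$ corresponds to the tuple $\xi_a=(\partial g_a)g_a^{-1}$.

Suppose $\partial$ is in the kernel. Then there are $x_a\in\gl_d(\kappa[[t]])$ with $\partial v_a=x_av_a-v_ax_{a-1}$ for all $a$. With $y_a=\varphi_ax_a\varphi_a^{-1}$, the two sides are
\[
t^{b-1}\varphi_a^{-1}(\xi_{a-1}-\xi_a)\varphi_{a-1}\qquad\text{and}\qquad t^{b-1}\varphi_a^{-1}(y_a-y_{a-1})\varphi_{a-1}.
\]
Thus $\xi_a+y_a\in\gl_d(\kappa((t)))$ is independent of $a$. Let $\xi$ be its coefficient of $t^0$. The $(i,j)$ block of $Tx_aT^{-1}$ is divisible by $t^{i-j}$. So the coefficient of $t^0$ in this matrix lies in the block upper triangular subalgebra $\mathfrak p\subset\gl_d(\kappa)$, and
\[
\xi_a\in\xi+g_a\mathfrak pg_a^{-1}\qquad\text{for all }a.
\]
Since $\mathfrak p$ contains the scalars, the kernel has dimension at most $d^2-1+m\dim\mathfrak p$. As $\mathfrak p$ has codimension $\binom b2e^2$, we conclude that
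\[
\dim_\kappa Q\geq m\binom b2e^2-d^2+1.
\]
The two bounds on $\dim_\kappa Q$ contradict \eqref{eq:ineq}.
\end{proof}

\section{Application to Local Galois Deformation Rings}\label{sec:def}

Let $\rho$ be a closed point of $\X$, and embed its residue field $E_\rho$ in $F$. The completed local ring of $\X$ at $\rho$ pro-represents the lifts of $\rho$ to artin local $E_\rho$-algebras \cite[Proposition 2.3.5]{kisin}. By Grothendieck's monodromy theorem these correspond to the lifts of the associated Weil--Deligne representation; see \cite[\S4]{bp}. Let $\h$ be as in \eqref{eq:h}, so that $V=V_\rho$. Proposition \ref{prop:local} gives
\begin{equation}\label{eq:completion}
\widehat\O_{\X,\rho}\,\widehat\otimes_{E_\rho}F\simeq\widehat\O_{M,(\log u,N)}[[t_1,\dots,t_c]],
\end{equation}
and under this isomorphism the universal monodromy is conjugate to $v$.

The rings involved are excellent, so the maps from $\O_{\X,\rho}$ and from $\O_{M,(\log u,N)}$ to the ring \eqref{eq:completion} are faithfully flat and regular. Reducedness, regularity and seminormality \cite[\S5]{gt} therefore pass back and forth, and normalization commutes with these maps. In particular we recover the fact that $\X$ is a reduced local complete intersection of pure dimension $\dim G$.

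We say that $\X$, or its normalization, is Du Bois (resp.\ has rational singularities) at a closed point if the completed local ring there, extended to $F$, is that of an $F$-variety at a point with this property. Both properties are \'etale local, so by Artin approximation the choice of variety does not matter. They are also unaffected by taking a product with an affine space.

If $\rho$ is semisimple, the point of $M$ in \eqref{eq:completion} is the origin. The loci where $M$ fails to be seminormal or Du Bois are closed and stable under scaling. The same holds for the image in $M$ of the non-Du Bois locus of $M_O^\nu$. So each of these loci, if non-empty, contains the origin.

\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $O\subset V$ be the orbit of $N$. Near $(\log u,N)$ the component $M_O$ equals $M_O^\circ$, which is smooth. Any other component through this point is $M_{O'}$ with $O'\neq O$ and $O\subset\overline{O'}$. We claim that $\ad v$ has larger rank on $\g$ for $v\in O'$ than for $v=N$. If not, then $O'$ lies in the orbit $G^\circ N$. But $[\g,N]\cap V=[\h_0,N]$, so $O$ is open in $G^\circ N\cap V$, which contradicts $O\subset\overline{O'}$.

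Thus exactly one irreducible component of the spectrum of \eqref{eq:completion} has the same generic rank as the closed point, and it is regular. By flatness, each component of $\X$ through $\rho$ pulls back to a union of components with the same generic rank. This proves (1).

The pullbacks of $\Ccal$ and of the union of the other components are reduced. By Proposition \ref{prop:model}(2), their intersection is cut out on the pullback of $\Ccal$ by $\delta_O$. Near $\rho$ the rank of $\ad N$ on $\Ccal$ is constant, so its kernel and cokernel on $\g^{I_K}$ are vector bundles. An invariant non-degenerate form on $\g$ makes them dual. Up to a unit, then,
\[
L(1,\ad)^{-1}=\det\big(1-q\Phi\mid\g^{I_K}/[N,\g^{I_K}]\big).
\]
Compute this for the lift in Proposition \ref{prop:local}, decomposing under $\Ad s$. The $q^{-1}$-eigenspace is $V/[\h_0,v]$, where $q\Phi=\exp(\ad x)$, and it contributes a unit times $\delta_O$. The other eigenspaces contribute units. This proves (2), by faithful flatness.

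It follows that a closed point is singular exactly when it lies on two components. In that case it lies on a divisor made up of singular points. As $\X$ is Jacobson, the last assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
Let $\Ccal$ be a component on which $(\ad N)^4=0$, and let $\rho\in\Ccal$ be a closed point. Under \eqref{eq:completion}, each formal branch of $\Ccal$ is a branch of some $M_O\times\mathbf A^c$ with $(\ad v)^4=0$ for $v\in O$. So (1) follows from Lemma \ref{lem:height} and Proposition \ref{prop:rational}.

For (2), let $(m,d)$ be $(3,48)$ or $(7,8)$, and let $n\geq md$. Let $\rho\colon\Gamma_K\to\GL_n(\O_E)$ be unramified with diagonal Frobenius, having eigenvalues $1,q^{-1},\dots,q^{1-m}$ with multiplicity $d$ each and $-1$ with multiplicity $n-md$. Take $\rhobar$ to be its reduction. The local model at $\rho$ is the product of an affine space with the model of Proposition \ref{prop:counter}. So there is a component of $\X$ through $\rho$, with generic monodromy conjugate to a point of the open orbit $O$, whose normalization is not Du Bois. On it $N^m=0$. For $m=3$ this gives $(\ad N)^5=0$.
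\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dubois}]
If $V_\rho$ is spherical, so are all of its orbits, and we apply Propositions \ref{prop:rational} and \ref{prop:dubois}. If it is not, then $M$ is not Du Bois at the origin by Proposition \ref{prop:dubois}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
Recall that $\h=\g^\Gamma$ for a reductive subgroup $\Gamma\subset G_F$. Each simple ideal $\h'$ of $\h$ is isomorphic to a simple ideal of $\s^{\Gamma'}$, where $\s$ is a simple ideal of $\g$ and $\Gamma'$ is its normalizer in $\Gamma$. We determine the possible types of $\h'$.
\begin{itemize}
\item If $\s$ has type $A_n$ with $n\leq4$ or type $B_2$, then $\h'$ has a faithful representation of dimension at most $5$. So it is again of one of these types.
\item If $\s$ has type $A$ and $\Gamma'$ acts by inner automorphisms, then $\s^{\Gamma'}$ is the traceless part of a semisimple associative algebra. So $\h'$ has type $A$.
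\item If $\s=\mathfrak{so}_7$, then for reasons of rank and dimension $\h'$ has type $A$, $B_2$, $B_3$ or $G_2$. A subalgebra of type $G_2$ acts irreducibly on $F^7$, so its centralizer in $\on{Aut}(\s)=\SO_7$ is trivial. This would force $\s^{\Gamma'}=\s$, so $G_2$ does not occur.
\end{itemize}
Under the hypothesis of (2), $V_\rho$ is therefore always spherical by Lemma \ref{lem:small}, and Theorem \ref{thm:dubois} applies. Under the hypothesis of (1), the local model of each $\h'$ is seminormal, by Lemmas \ref{lem:typeA} and \ref{lem:small} together with Propositions \ref{prop:model} and \ref{prop:dubois}. The functions $\delta_O$ for $\h$ are products, in separate variables, of those for its simple ideals. So $M$ is seminormal by Proposition \ref{prop:model}(3), which proves (1).

For (3), let $\gamma\in G(F)$ have finite order, and give $\g^\gamma$ any structure of graded Lie algebra. We first realize it as the algebra $\h$ of a semisimple point. Choose $j>0$ and a cocharacter $\lambda$ of $Z_G(\gamma)^\circ$ acting with weight $ij$ in degree $i$, and choose $a\in F$ with $a^j=q^{-1}$. As $a$ is a $p$-adic unit, after enlarging $E$ there is a continuous unramified $\rho\colon\Gamma_K\to G(E)$ with $\rho(\phi)=\gamma\lambda(a)$. As $a$ is not a root of unity, \eqref{eq:h} is $\g^\gamma$ with the given grading.

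The compact image of $\rho$ preserves a lattice in a faithful representation of $G_E$. Take the schematic closure of $G_E$ in the automorphism group of this lattice, and then its group smoothening \cite[\S7.1]{blr}. This is a smooth model whose $\O_E$-points contain the image of $\rho$. If $G$ has connected reductive fibers, we may assume it is split. The $\gamma$ and $\lambda$ used below can then be chosen in a split maximal torus over $\O_E$, so that $\rho$ already takes values in $G(\O_E)$.

Suppose a simple ideal $\s$ violates the hypothesis of (1). By Lemma \ref{lem:bad}, it suffices to find $\gamma$ normalizing $\s$ such that $\s^\gamma$ has an ideal of one of the types in that lemma. If $\s$ is itself of such a type, take $\gamma=1$. If $\s=\mathfrak{so}_{2n+1}$ with $n\geq4$, take $\gamma$ in a maximal torus with $\s^\gamma=\mathfrak{so}_{2n}$.

In the remaining case $\s=\sl_{n+1}$ with $n\geq5$, and every automorphism of $\s$ is induced by an element of $G(F)$. Consider the outer automorphism defined by the sum of a symplectic form of rank $6$ and a symmetric form of rank $n-5$. It has finite order and fixed algebra $\mathfrak{sp}_6\oplus\mathfrak{so}_{n-5}$. It is induced by a semisimple element $\gamma_0$. The Zariski closure of the group generated by $\gamma_0$ is diagonalizable, and its identity component acts trivially on $\s$. We take for $\gamma$ an element of finite order in the component of $\gamma_0$.

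Finally, suppose the hypothesis of (2) fails. If that of (1) fails too, we are done, as Du Bois singularities are seminormal. Otherwise $\g$ has an ideal of type $B_3$ or of type $A_n$ with $n\geq5$. We take $\gamma=1$ and a non-spherical grading from Lemma \ref{lem:small}, and apply Theorem \ref{thm:dubois}.
\end{proof}

\begin{remark}
All the counterexamples occur at unramified points of $\X$. So the restrictions in Theorems \ref{thm:rational} and \ref{thm:types} are already needed for the trivial inertial type.
\end{remark}

\end{document}
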